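\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, theorem, enumerate}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}
\newtheorem{proposition}[theorem]{Proposition.}}

\def\proof{\noindent\textsl{Proof. }}
\def\qed{\nobreak\hfill$\square$\medbreak}
\def\rats{{\mathbb Q}}
\def\cx{{\mathbb C}}

\title{Complex Hadamard Matrices, Instantaneous Uniform Mixing and Distance Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $d\geq 4$, we prove that only finitely many distance regular graphs of
diameter $d$ admit instantaneous uniform mixing. In diameter three, we find two
families of intersection arrays that force instantaneous uniform mixing, and we
show that they account for all but finitely many examples.

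We also classify the $Q$-polynomial distance regular graphs of large diameter and
valency at least three that admit instantaneous uniform mixing. They are the
Hamming graphs $H(d,q)$ with $q\leq 4$, the Doob graphs, the halved and the folded
$(2d+1)$-cubes, and the folded halved $4d$-cubes.
\end{abstract}

\section{Introduction}

Let $X$ be a graph on $v$ vertices with adjacency matrix $A$. Its continuous-time
quantum walk \cite{FG} is the family of unitary matrices $e^{-itA}$. The graph
admits {\sl instantaneous uniform mixing}, or just {\sl uniform mixing}, at time
$\tau$ if every entry of $e^{-i\tau A}$ has absolute value $1/\sqrt v$. For instance,
$K_4$ does so at time $\pi/4$, because
\begin{equation*}
e^{-i\pi A/4}=e^{i\pi/4}\left(I-\tfrac12 J\right).
\end{equation*}
A {\sl complex Hadamard matrix} is a matrix $W$ of order $v$ with entries of absolute
value one and $WW^*=vI$. So uniform mixing produces a complex Hadamard matrix,
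$\sqrt v\,e^{-i\tau A}$, in the adjacency algebra of $X$.

The basic examples are distance regular. Moore and Russell \cite{MR} found uniform
mixing on the $n$-cube. By work of Ahmadi et al.\ \cite{ABTW} and Best et al.\
\cite{BKMT}, it occurs on the Hamming graph $H(n,q)$ exactly when $q\leq4$, and on
the folded $n$-cube, $n\geq3$, exactly when $n$ is odd. Chan \cite{Chan} added the
Doob graphs, and determined the halved cubes and folded halved cubes on which it
occurs. Godsil, Mullin and Roy \cite{GMR} treated diameter two, using Chan's results
\cite{ChanSRG} on complex Hadamard matrices and strongly regular graphs; see Kang
\cite{Kang} for a correction to their list. Coutinho and Guo \cite{CG} settled the
Hadamard graphs, and asked for a characterization of uniform mixing on distance
regular graphs. As far as we know, the earlier classifications in diameter greater
than two all concern particular families.

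In this paper we consider arbitrary distance regular graphs. We prove that, for each
$d\geq4$, only finitely many of diameter $d$ admit uniform mixing. With finitely many
exceptions, a distance regular graph of diameter three admits uniform mixing if and
only if its intersection array is
\begin{equation}\label{Eqn_Array}
\{8m^2+\epsilon,\ 8m^2-2,\ 4m^2-\epsilon;\ 1,\ 2,\ 4m^2-1\}
\end{equation}
for some integer $m\geq1$ and $\epsilon=\pm1$. Infinitely many graphs have such an
array. These results are Proposition~\ref{Prop_Three} and Theorem~\ref{Thm_Fixed}.

We then let the diameter grow. Theorem~\ref{Thm_Class} shows that the examples in
\cite{Chan} are the only $Q$-polynomial distance regular graphs of large diameter and
valency at least three that admit uniform mixing. Bannai and Ito \cite{BI} conjectured
that every primitive distance regular graph of large diameter is $Q$-polynomial. If so,
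our list contains all but finitely many of the primitive examples with diameter at
least four and valency at least three.

Our proofs use compactness, and we do not determine the finite sets of exceptions.
Without the $Q$-polynomial property, we do not rule out further examples whose
diameters tend to infinity. We do not treat cycles, for which see \cite{CZ,GMR}.

Throughout, $X$ is a distance regular graph with $v$ vertices, diameter $d\geq3$ and
valency $k\geq3$. We write $I$ for the identity matrix and $J$ for the all-ones matrix.
Our reference for standard facts is \cite{BCN}.

\section{Necessary Conditions}

Let $a_j,b_j,c_j$ be the intersection numbers of $X$, with $c_0=b_d=0$. Let $A_j$ be
the distance-$j$ matrix, let $k_j$ be its row sum, and put $w_j=k_j/v$. The $b_j$ are
non-increasing, the $c_j$ are non-decreasing, and
\begin{equation*}
w_{j-1}b_{j-1}=w_jc_j .
\end{equation*}
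The sequence $w_j$ is unimodal, and it is non-decreasing for $j\leq d/2$.

Let $\theta_0=k,\theta_1,\ldots,\theta_d$ be the eigenvalues of $X$, with
multiplicities $m_s$ and projections $E_s$. Write $A_jE_s=p_j(s)E_s$ and
$u_j(s)=p_j(s)/k_j$. Then $|u_j(s)|\leq1$, and
\begin{equation}\label{Eqn_Cos}
E_s=\frac{m_s}{v}\sum_{j=0}^d u_j(s)A_j,
\qquad
\sum_{j=0}^d w_ju_j(s)^2=\frac1{m_s},
\end{equation}
\begin{equation}\label{Eqn_Rec}
c_ju_{j-1}(s)+a_ju_j(s)+b_ju_{j+1}(s)=\theta_su_j(s).
\end{equation}
Godsil \cite{Godsil} proved that $k\leq(m_s-1)(m_s+2)/2$ when $\theta_s\neq\pm k$; see
also Proposition~4.4.8 and Theorem~5.3.2 of \cite{BCN}. Hence
\begin{equation}\label{Eqn_Godsil}
m_s\geq\sqrt k\qquad\text{if $\theta_s\neq\pm k$.}
\end{equation}

Fix a vertex, and let $e_j$ be the normalized characteristic vector of the set of
vertices at distance $j$ from it. On the span of $e_0,\ldots,e_d$, the matrix $A$ acts
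as the symmetric tridiagonal matrix $T$ with
\begin{equation*}
T_{j,j}=a_j,\qquad T_{j-1,j}=\sqrt{b_{j-1}c_j}.
\end{equation*}
The vectors $\xi_s=\sum_j\sqrt{m_sw_j}\,u_j(s)e_j$ are orthonormal, and
$T\xi_s=\theta_s\xi_s$.

We have $T=kI-B^\top B$, where $B$ is the $d\times(d+1)$ matrix with non-zero entries
$B_{j,j}=\sqrt{b_j}$ and $B_{j,j+1}=-\sqrt{c_{j+1}}$. So the symmetric tridiagonal
matrix $T'=kI-BB^\top$, with entries
\begin{equation}\label{Eqn_Tprime}
T'_{j,j}=k-b_j-c_{j+1},\qquad T'_{j-1,j}=\sqrt{b_jc_j},
\end{equation}
has eigenvalues $\theta_1,\ldots,\theta_d$. The first entry of its unit eigenvector
$B\xi_s/\sqrt{k-\theta_s}$ has square $m_s(k-\theta_s)/(vk)$.

Suppose now that
\begin{equation*}
W=\sum_{j=0}^d t_jA_j=\sqrt v\sum_{s=0}^d z_sE_s
\end{equation*}
is a complex Hadamard matrix, so that $|t_j|=|z_s|=1$. Put
\begin{equation*}
\psi=\frac1{\sqrt v}We_0=\sum_{j=0}^d\sqrt{w_j}\,t_je_j
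\qquad\text{and}\qquad
r_j=c_jt_{j-1}+a_jt_j+b_jt_{j+1}.
\end{equation*}
The $j$-th coordinate of $T\psi$ is $\sqrt{w_j}\,r_j$.

\begin{proposition}\label{Prop_Nec}
The following hold for all $j$ and $s$.
\begin{enumerate}[(a)]
\item $\xi_s^\top\psi=z_s\sqrt{m_s/v}$, and $\sum_jk_jt_j=z_0\sqrt v$.
\item $\sum_jw_jb_j|t_j-t_{j+1}|^2=k$.
\item $\|T\psi\|^2=k$ and $\psi^*T^3\psi=ka_1$.
\item $2\max\{a_j,b_j,c_j\}\leq k+\sqrt{k/w_j}$.
\item $2m_s\leq v+\sqrt v$.
\end{enumerate}
\end{proposition}
\proof
Part~(a) follows from $W\xi_s=\sqrt v\,z_s\xi_s$. Since $W/\sqrt v$ is unitary and
commutes with $A$, we have $\psi^*T^l\psi=e_0^\top T^le_0$ for all $l\geq0$. This
gives (c). It also gives $\|B\psi\|^2=k$, which is (b). Part~(d) holds because
\begin{equation*}
2\max\{a_j,b_j,c_j\}-k\leq|r_j|\leq\sqrt{k/w_j}.
\end{equation*}
Taking the trace of $W$ shows that $\sqrt v=|\sum_lm_lz_l|\geq m_s-(v-m_s)$, which is (e).
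\qed

We shall work with sequences of graphs in which $k\to\infty$, suppressing the index.
Asymptotic notation refers to the sequence. We pass to subsequences freely, so a
bounded quantity may be assumed to converge and a bounded integer may be assumed constant.

We need two results on cliques. Metsch \cite[Result~2.1]{Metsch} proved the following.
Suppose $l$ is a positive integer with
\begin{equation*}
a_1+1>(2l-1)(c_2-1)\quad\text{and}\quad k<(l+1)(a_1+1)-\binom{l+1}2(c_2-1),
\end{equation*}
and call a maximal clique a {\sl line} if it has at least $a_1+2-(l-1)(c_2-1)$
vertices. Then each edge is on exactly one line, and each vertex is on at most $l$ lines.
Brouwer and Neumaier \cite{BN} proved that if $c_2=2$ and $k<a_1(a_1+3)/2$, then the
common neighbours of any two adjacent vertices form a clique. This conclusion is
immediate when $c_2=1$.

\begin{lemma}\label{Lem_Clique}
Consider a sequence of distance regular graphs with $k\to\infty$ whose adjacency
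algebras contain complex Hadamard matrices.
\begin{enumerate}[(a)]
\item If $c_2=o(k)$ then $a_1=o(k)$.
\item If $c_2\leq2$ then $a_1=O(\sqrt k)$.
\end{enumerate}
\end{lemma}
\proof
(a) Suppose $a_1/k$ is bounded away from zero. Then Metsch's theorem applies with a
fixed $l$, and there are $O(v/k)$ lines. Let $N$ be the vertex-line incidence matrix.
For some $r\leq l$, the set $R$ of vertices on exactly $r$ lines has size at least
$v/l$. The vectors in the kernel of $N^\top$ that are supported on $R$ form a space of
dimension $|R|-o(v)$, on which $A$ acts as $-rI$. So $-r=\theta_s$ for some $s$.
Summing the diagonal entries of $E_s$ over $R$ gives
\begin{equation*}
|R|\,m_s/v\geq|R|-o(v).
\end{equation*}
Thus $m_s/v\to1$, contrary to Proposition~\ref{Prop_Nec}~(e).

(b) We may assume $k<a_1(a_1+3)/2$. Each edge then lies in a unique clique of size
$a_1+2$. If $N$ is the incidence matrix of these cliques, then
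$NN^\top=A+\frac{k}{a_1+1}I$. By Proposition~\ref{Prop_Nec}~(e),
\begin{equation*}
\frac{v-\sqrt v}2\leq\operatorname{rank}NN^\top\leq\frac{vk}{(a_1+1)(a_1+2)},
\end{equation*}
and the result follows.
\qed

The next inequality holds in every distance regular graph.

\begin{lemma}\label{Lem_Local}
Fix $s$ and write $u_j=u_j(s)$. For $j=0,\ldots,d$,
\begin{equation*}
c_j(u_{j-1}-u_1u_j)^2+a_j(u_j-u_1u_j)^2+b_j(u_{j+1}-u_1u_j)^2\leq2(a_1+1).
\end{equation*}
\end{lemma}
\proof
By Equation~(\ref{Eqn_Cos}), we can assign a unit vector $\hat y$ to each vertex $y$ so
that vertices at distance $l$ have inner product $u_l$. Take $x$ and $z$ at distance
$j$. For $y\sim x$, put $f(y)=\langle\hat y,\hat z\rangle-u_1u_j$. The left-hand side
of our inequality is $\|f\|^2$, and $\sum_yf(y)=0$ by Equation~(\ref{Eqn_Rec}).
Hence the vector $g=\sum_yf(y)\hat y$ satisfies
$\|f\|^2=\langle g,\hat z\rangle\leq\|g\|$. Let $L$ be the adjacency matrix of the
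neighbourhood of $x$, which is regular of valency $a_1$. Then
\begin{equation*}
\|g\|^2=(1-u_2)\|f\|^2+(u_1-u_2)f^\top Lf\leq2(a_1+1)\|f\|^2 .
\end{equation*}
So $\|f\|^2\leq 2(a_1+1)$.
\qed

\section{Complex Hadamard Matrices in Fixed Diameter}
\label{Section_Fixed}

In this section we fix $d\geq3$ and take an infinite sequence of non-isomorphic distance
regular graphs of diameter $d$, each with a complex Hadamard matrix $W$ in its adjacency
algebra. There are finitely many graphs of given diameter and valency, so $k\to\infty$.
We first show that almost all vertices lie at two consecutive distances from a given vertex.

\begin{lemma}\label{Lem_Shape}
There is an index $h$, with $1\leq h<d$, such that $w_h$ and $w_{h+1}$ tend to $1/2$, and
\begin{equation*}
\frac1k(c_j,a_j,b_j)\longrightarrow
\begin{cases}
(0,0,1)&\text{if $j<h$,}\\
(0,\frac12,\frac12)&\text{if $j=h$,}\\
(\frac12,\frac12,0)&\text{if $j=h+1$,}\\
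(1,0,0)&\text{if $j>h+1$.}
\end{cases}
\end{equation*}
\end{lemma}
\proof
Let $\bar a_j,\bar b_j,\bar c_j$ be the limits of $a_j/k,b_j/k,c_j/k$. Let $h$ be the
least index with $\lim w_h>0$. Then $h\geq1$, and $w_{h-1}b_{h-1}=w_hc_h$ gives
$\bar c_h=0$. By Proposition~\ref{Prop_Nec}~(d), we have $\bar a_h=\bar b_h=1/2$. So
$h<d$, and $w_hb_h=w_{h+1}c_{h+1}$ gives $\bar c_{h+1}>0$.

We claim that $\kappa=\lim\theta_s/k$ is $0$ or $1$ for each $s$. Suppose $h=1$. Then
$v=O(k)$, and $X$ is not bipartite as $a_1>0$. Since $m_s\theta_s^2\leq vk$,
Inequality~(\ref{Eqn_Godsil}) gives $\kappa=0$ for $s\geq1$. Suppose $h\geq2$. Then
$c_2=o(k)$, so $a_1=o(k)$ by Lemma~\ref{Lem_Clique}. As $\bar b_j\geq1/2$ for $j<h$,
Lemma~\ref{Lem_Local} shows that $u_{j+1}(s)-u_1(s)u_j(s)\to0$ for these $j$. Hence
$u_h(s)\to\kappa^h$. The middle term of the same inequality, with $j=h$, now gives
$\kappa^h(1-\kappa)=0$. This proves the claim.

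The limit of $T/k$ therefore has all its eigenvalues in $\{0,1\}$. It is a direct sum
of irreducible tridiagonal blocks, and each block has simple eigenvalues. One block
starts at index $h$ and contains $h+1$. It must have order two and trace one. Thus
$\bar a_{h+1}=1/2$ and $\bar b_{h+1}=0$. Since $\bar c_j=0$ for $j\leq h$ and
$\bar b_j=0$ for $j>h$, the other blocks have order one. So $\bar a_j\in\{0,1\}$ for
$j\neq h,h+1$. For such $j$, either $\bar b_j$ or $\bar c_j$ is at least $1/2$, so
$\bar a_j=0$. The limits of $w_h$ and $w_{h+1}$ follow from $w_{j-1}b_{j-1}=w_jc_j$.
\qed

From now on we scale $W$ so that $t_h=1$. Terms with index $h+2$ are to be omitted
when $d=h+1$.

\begin{lemma}\label{Lem_Sharp}
We have $h\geq2$ and $c_h+b_{h+1}=2$. Moreover,
\begin{equation*}
b_h=\frac k2+O(1),\qquad c_{h+1}=\frac k2+O(1),\qquad t_{h+1}=-1+O(1/k),
\end{equation*}
and the coordinates of $T\psi$ with index other than $h-1$ and $h+2$ are bounded.
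\end{lemma}
\proof
By Lemma~\ref{Lem_Shape}, both $|r_{h-1}|$ and $|r_{h+2}|$ are asymptotic to $k$, while
$w_{h-1}\sim c_h/(2k)$ and $w_{h+2}\sim b_{h+1}/(2k)$. So
\begin{equation}\label{Eqn_Large}
|(T\psi)_{h-1}|^2\sim\frac{c_hk}2,\qquad|(T\psi)_{h+2}|^2\sim\frac{b_{h+1}k}2 .
\end{equation}
Also $|\xi_0^\top T\psi|^2=k^2/v$. The Gram matrix of $e_{h-1},e_{h+2},\xi_0$ tends to
the identity, so $\|T\psi\|^2=k$ gives
\begin{equation*}
c_h+b_{h+1}+2k/v\leq2+o(1).
\end{equation*}
If $h=1$ then $2k/v\to1$ and $b_2=0$, which is impossible as $d\geq3$. Hence $h\geq2$.
We also see that $c_j\leq2$ for $j\leq h$, and $b_j\leq1$ for $j>h$. Consequently
\begin{equation}\label{Eqn_Orders}
v\sim\frac{2k^h}{c_1\cdots c_h},\qquad
w_{h-l}=O(k^{-l}),\qquad w_{h+1+l}=O(k^{-l})\qquad(l\geq0).
\end{equation}

By Proposition~\ref{Prop_Nec}~(a), we have $|\sum_jw_jt_j|=v^{-1/2}=O(1/k)$. So
$w_h+w_{h+1}t_{h+1}=O(1/k)$. It follows that $w_h$ and $w_{h+1}$ are $1/2+O(1/k)$, and
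that $t_{h+1}=-1+O(1/k)$. The terms with $j\neq h$ in Proposition~\ref{Prop_Nec}~(b) are
bounded, so $b_h=k/2+O(1)$. The same estimate then holds for $c_{h+1}$, $a_h$ and
$a_{h+1}$. Therefore $r_h$ and $r_{h+1}$ are bounded. For $j\leq h-2$ and $j\geq h+3$, we
have $\sqrt{w_j}\,r_j=O(1)$ by (\ref{Eqn_Orders}). Finally, $\|T\psi\|^2=k$ and
(\ref{Eqn_Large}) give $c_h+b_{h+1}=2$.
\qed

\begin{corollary}
For each $d\geq4$, only finitely many distance regular graphs with diameter $d$ and
$c_2\geq2$ have a complex Hadamard matrix in their adjacency algebra.
\end{corollary}
\proof
Otherwise Lemma~\ref{Lem_Sharp} gives $c_h=2$ and $h=d-1\geq3$, so $c_2=c_3=2$. But
$c_3\geq3c_2/2$ whenever $d\geq4$ and $c_2\geq2$, by Theorem~5.4.1 of \cite{BCN}.
\qed

\begin{lemma}\label{Lem_Mult}
For $s=1,\ldots,d$, we have $\theta_s=O(\sqrt k)$ and $\lim m_s/v>0$.
\end{lemma}
\proof
As $c_2\leq2$, Lemma~\ref{Lem_Clique} gives $a_1=O(\sqrt k)$. Let $a=a_{h-1}+a_{h+2}$.
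Write $T\psi=\phi+\phi'$, where $\phi$ consists of the coordinates $h-1$ and $h+2$. Then
$\|\phi'\|=O(1)$, $\|T\phi\|=O(k+a\sqrt k)$ and $\|T\|=k$. By
Proposition~\ref{Prop_Nec}~(c) and (\ref{Eqn_Large}),
\begin{equation*}
ka_1=(\phi+\phi')^*T(\phi+\phi')\geq\left(\tfrac12-o(1)\right)ka-O(k).
\end{equation*}
So $a=O(\sqrt k)$. By the monotonicity of $b_j$ and $c_j$, we get $a_j=O(\sqrt k)$ for
all $j\neq h,h+1$.

It now follows from (\ref{Eqn_Tprime}) and Lemma~\ref{Lem_Sharp} that $T'/\sqrt k$ has
bounded entries, and that its entries next to the diagonal are bounded away from zero.
Hence $\theta_s=O(\sqrt k)$. The limit of $T'/\sqrt k$ is irreducible and tridiagonal, so
each of its eigenvectors has a non-zero first entry. Thus $m_s(k-\theta_s)/(vk)$ has a
positive limit.
\qed

We use this lemma to show that $W$ cannot be deformed within the adjacency algebra.

\begin{proposition}\label{Prop_Field}
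For large $k$, the field $K=\rats(t_0,\ldots,t_d)$ has degree at most $4^{d+1}$ over $\rats$.
\end{proposition}
\proof
Consider the following equations in $x,x'\in\cx^{d+1}$, for $j,s=0,\ldots,d$:
\begin{equation}\label{Eqn_System}
x_h=\sqrt{w_h},\qquad x_jx'_j=w_j,\qquad(\xi_s^\top x)(\xi_s^\top x')=m_s/v .
\end{equation}
The pair $(\psi,\overline\psi)$ is a solution, and it tends to $(\chi,\chi)$, where
$\chi=(e_h-e_{h+1})/\sqrt2$. We claim that $(\chi,\chi)$ is an isolated solution of the
limiting system. While proving this, we let $\xi_s$ denote the limiting orthonormal vectors.

Let $(\chi+y,\chi+y')$ solve the limiting system. Clearly $y_h=y'_h=0$. As
$\xi_0=(e_h+e_{h+1})/\sqrt2$, the equation with $s=0$ gives $y_{h+1}y'_{h+1}=0$. The
equation with $j=h+1$ then gives $y_{h+1}=y'_{h+1}=0$. For the other $j$, we have
$y_jy'_j=0$. So $y$ and $y'$ are orthogonal to $\xi_0$ and have disjoint supports. For
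$s\geq1$, Lemma~\ref{Lem_Mult} gives $\xi_s^\top\chi\neq0$, and the last equation reads
\begin{equation*}
\xi_s^\top(y+y')=-\frac{(\xi_s^\top y)(\xi_s^\top y')}{\xi_s^\top\chi}.
\end{equation*}
Hence there is a constant $C$ such that
\begin{equation*}
\|y\|^2+\|y'\|^2=\|y+y'\|^2\leq C\|y\|^2\|y'\|^2 .
\end{equation*}
If $y$ and $y'$ are small then both are zero, as claimed.

Take a closed ball about $(\chi,\chi)$ containing no other solution of the limiting
system. By compactness, (\ref{Eqn_System}) has no solution on its boundary when $k$ is
large. The solutions inside the ball then form a compact analytic set, which is finite.
So $(\psi,\overline\psi)$ is an isolated solution of (\ref{Eqn_System}).

Substituting $x_j=\sqrt{w_j}\,t_j$ and $x'_j=\sqrt{w_j}\,t'_j$ turns (\ref{Eqn_System})
into the equivalent system
\begin{equation*}
t_h=1,\qquad t_jt'_j=1,\qquad\Big(\sum_jt_jA_j\Big)\Big(\sum_jt'_jA_j\Big)=vI .
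\end{equation*}
These equations have rational coefficients and degree at most two. By B\'ezout's
inequality they have at most $2^{2d+2}$ isolated solutions, and these solutions are
permuted by the automorphisms of $\cx$.
\qed

\section{Uniform Mixing in Fixed Diameter}

We begin with the examples.

\begin{proposition}\label{Prop_Three}
A distance regular graph with intersection array (\ref{Eqn_Array}) admits uniform mixing
at time $\pi/(4m)$.
\end{proposition}
\proof
Here $k=8m^2+\epsilon$, $a_1=1+\epsilon$ and $v=64m^4$. By (\ref{Eqn_Tprime}), the
eigenvalues are $k$, $\epsilon$ and $\epsilon\pm4m$. The matrix
\begin{equation*}
W=(A-\epsilon I)^2-8m^2I-J=\epsilon I-\epsilon A_1+A_2-A_3
\end{equation*}
has entries $\pm1$. It acts as $-8m^2$ on the eigenspaces of $k$ and $\epsilon$, and as
$8m^2$ on the other two. Therefore $e^{-i\pi(A-\epsilon I)/(4m)}=-W/(8m^2)$.
\qed

For $m=1$, these are the arrays of the folded $7$-cube and $H(3,4)$. When $\epsilon=-1$
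and $m$ is a power of two, the array is realized by the coset graph of the binary
double-error-correcting BCH code of length $8m^2-1$; see Section~11.2 of \cite{BCN}. In
that case $W$ corresponds to a bent function of Carlet, Charpin and Zinoviev \cite{CCZ}.
For $\epsilon=1$ and $m=2$, the array is realized by the graph of Shi, Krotov and Sol\'e
\cite{SKS}.

For the converse, we first show that the Hadamard matrix is real. The use of the
Gelfond--Schneider theorem below follows the treatment of cycles by Godsil, Mullin and
Roy \cite{GMR}.

\begin{proposition}\label{Prop_Real}
Fix $d\geq3$. Suppose $X$ has diameter $d$ and sufficiently large valency, and admits
uniform mixing at time $\tau$. Then the eigenvalues of $X$ are integers, $\tau/\pi$ is
rational, and $e^{-i\tau A}$ is a scalar multiple of a real Hadamard matrix.
\end{proposition}
\proof
Take a sequence of counterexamples with $k\to\infty$. We apply
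Section~\ref{Section_Fixed} to the multiple $W$ of $e^{-i\tau A}$ with $t_h=1$. By
Proposition~\ref{Prop_Field}, the numbers
\begin{equation*}
y_s=e^{i\tau(k-\theta_s)}=\frac{z_s}{z_0}=\frac{\sum_jp_j(s)t_j}{\sum_jk_jt_j}
\end{equation*}
are algebraic. The Gelfond--Schneider theorem says that a ratio of non-zero logarithms of
algebraic numbers is rational or transcendental. Hence each $(k-\theta_s)/(k-\theta_1)$
is rational. Since $\sum_s(k-\theta_s)$ is a positive integer, each $\theta_s$ is
rational. So all $\theta_s$ and $p_j(s)$ are integers, and $y_s\in K$.

Let $g$ be the greatest common divisor of the $k-\theta_s$, and put $\zeta=e^{i\tau g}$.
Then $\zeta\in K$ and $y_s=\zeta^{(k-\theta_s)/g}$. As $g$ divides $\theta_1-\theta_2$,
Lemma~\ref{Lem_Mult} shows that, for $s\geq1$, the exponent $(k-\theta_s)/g$ is at least
a positive constant times $\sqrt k$.

Suppose $\zeta$ is not a root of unity. Then $K$ has an absolute value $|\cdot|_*$,
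extending the usual one or a standard $p$-adic one on $\rats$, with $|\zeta|_*\geq1+\eta$
for some $\eta>0$ depending only on $d$. Indeed, if $\zeta$ is not an algebraic integer,
then some $p$-adic absolute value of $\zeta$ is at least $2^{1/[K:\rats]}$. Otherwise,
Kronecker's theorem gives a conjugate outside the unit circle, and there are only finitely
many algebraic integers of bounded degree whose conjugates all have modulus at most two.

By Equation~(\ref{Eqn_Cos}), uniform mixing gives $F_jG_j=v$ for all $j$, where
\begin{equation*}
F_j=\sum_{s=0}^d m_su_j(s)y_s^{-1},\qquad G_j=\sum_{s=0}^d m_su_j(s)y_s .
\end{equation*}
For $s\geq1$, the numbers $|y_s|_*$ grow faster than every power of $k$. On the other hand,
$v=O(k^d)$, and each of $m_su_j(s)$, $p_j(s)$, $v$ and $1/v$ has $|\cdot|_*$ at most $v$.
Hence $|F_j-1|_*\to0$, and so $|G_j|_*\leq2v$ for large $k$. But $vy_s=\sum_jp_j(s)G_j$,
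which gives $|y_s|_*=O(v^3)$, a contradiction.

So $\zeta$ is a root of unity and $\tau/\pi$ is rational. The order of $\zeta$ is bounded,
because $[K:\rats]$ is. We may therefore assume that the ratios $z_s/z_1$ are constant
along the sequence. Since $\psi$ has a real limit, Proposition~\ref{Prop_Nec}~(a) and
Lemma~\ref{Lem_Mult} show that $z_s\to\pm1$ for $s\geq1$. Hence $z_s/z_1=\pm1$ for $s\geq1$.

Let $\rho$ be the imaginary part of $z_0/z_1$. Each entry of $v\sum_s(z_s/z_1)E_s$ has
imaginary part $\rho$ and modulus $\sqrt v$. So this matrix equals
$i\rho J+\sqrt{v-\rho^2}\,M$, where $M=\sum_j\pm A_j$. The eigenvalue of $M$ on $E_1$ is
an integer, and its square is
\begin{equation*}
\frac{v^2}{v-\rho^2}=v+\rho^2+\frac{\rho^4}{v-\rho^2}.
\end{equation*}
As $\rho$ is constant and $v\to\infty$, this forces $\rho=0$. Thus $W$ is a multiple of $M$.
\qed

In particular, the eigenvalues of $e^{-i\tau A}$ are roots of unity. This confirms Open
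Problem~3.1 of \cite{CG} for all but finitely many distance regular graphs of each
diameter $d\geq3$. We can now prove our first main result.

\begin{theorem}\label{Thm_Fixed}
For each $d\geq4$, only finitely many distance regular graphs of diameter $d$ admit
uniform mixing. All but finitely many distance regular graphs of diameter three that admit
uniform mixing have an intersection array of the form (\ref{Eqn_Array}).
\end{theorem}
\proof
Fix $d\geq3$, and suppose there is an infinite sequence of such graphs whose arrays are
not of the form (\ref{Eqn_Array}). By Proposition~\ref{Prop_Real} and
Lemma~\ref{Lem_Sharp}, we may assume that the $t_j$ are constant signs, with $t_h=1$ and
$t_{h+1}=-1$, and that the integers
\begin{equation*}
\delta=b_h-c_{h+1},\qquad\gamma=2c_{h+1}-k
\end{equation*}
are constant. Proposition~\ref{Prop_Nec}~(b) can be written as
\begin{equation}\label{Eqn_Energy}
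\sum_{j}\frac{k_jb_j}{k_h}(t_j-t_{j+1})^2=k\sum_j\frac{k_j}{k_h}.
\end{equation}
By (\ref{Eqn_Orders}), the left-hand side is within $O(1/k)$ of an integer, and the
right-hand side is
\begin{equation*}
2k+2\delta+2+c_h\frac{k-b_{h-1}}{b_{h-1}}+b_{h+1}\frac{k-c_{h+2}}{c_{h+2}}+O(1/k).
\end{equation*}
The two fractions are non-negative and tend to zero, so both are $O(1/k)$. Hence $k-b_j$
is bounded for $j<h$, and $k-c_j$ is bounded for $j>h+1$.

We may now assume that every intersection number is a fixed polynomial in $k$ over $\rats$.
The equation $(\sum_jk_jt_j)^2=v$ holds for infinitely many $k$, so it is an identity of
rational functions. The leading term of $v$ is $2k^h/(c_1\cdots c_h)$, and it must be a
square. Therefore $h$ is even and $c_h\neq1$. By Lemma~\ref{Lem_Sharp}, we have $c_h=2$
and $d=h+1$.

Put $\sigma=k-b_{h-1}\geq1$, $c=c_{h-1}$, $x=t_{h-1}$ and $y=t_{h-2}$. Up to errors of
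$O(k^{-3})$,
\begin{equation*}
\frac{k_{h+1}}{k_h}=1+\frac{2\delta}k-\frac{2\delta\gamma}{k^2},\qquad
\frac{k_{h-1}}{k_h}=\frac2k+\frac{2\sigma}{k^2},\qquad
\frac{k_{h-2}}{k_h}=\frac{2c}{k^2}.
\end{equation*}
So Equation~(\ref{Eqn_Energy}) becomes
\begin{equation*}
2\gamma+4\delta+4(1-x)+\frac{4c(1-xy)}k
=2\delta+2+\frac{2(\sigma-\delta\gamma+c)}k+O(k^{-2}),
\end{equation*}
which gives
\begin{equation}\label{Eqn_Param}
\gamma=2x-1-\delta,\qquad\sigma=\delta\gamma+c(1-2xy).
\end{equation}
Similarly, Proposition~\ref{Prop_Nec}~(a) gives
\begin{equation}\label{Eqn_Row}
\frac{2(x-\delta)}k+\frac{2(\delta\gamma+x\sigma+cy)}{k^2}+O(k^{-3})
=\frac{z_0\sqrt v}{k_h}\sim\frac{z_0\sqrt{2c_1\cdots c_h}}{k^{h/2}}.
\end{equation}

Suppose $h\geq4$. Then $\delta=x$. By (\ref{Eqn_Param}), the coefficient of $k^{-2}$ on
the left of (\ref{Eqn_Row}) is $2c(x-y)$. Its absolute value must be
$2\sqrt{c_2c_3}\leq2c$ if $h=4$, and zero if $h>4$. So $x=y$ and $\sigma=1-x-c$. As
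$\sigma\geq1$, we get $x=-1$ and $c=\sigma=1$. But then
\begin{equation*}
k_d=\frac{k(k-1)^{h-1}(k-4)}{2(k-2)},
\end{equation*}
which is an integer only if $k-2$ divides $4$.

Hence $h=2$, $d=3$ and $c=1$, and (\ref{Eqn_Row}) gives $x-\delta=z_0=\pm1$. There are five
solutions $(x,y,\delta)$ of (\ref{Eqn_Param}) with $\sigma\geq1$. The solution $(-1,1,-2)$
gives $k_3=k(k-5)^2/(2k-2)$, which is an integer only if $k-1$ divides $16$. The other four
are listed below, with the eigenvalues $\theta_1>\theta_2>\theta_3$ computed from
(\ref{Eqn_Tprime}).
\begin{equation*}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|r|c|r}
(x,y,\delta)&\text{intersection array}&\theta_2&\theta_1,\theta_3&z_0\\ \hline
(1,-1,2)&\{k,k-1,\frac{k+3}2;1,2,\frac{k-1}2\}&-1&-1\pm\sqrt{2k+2}&-1\\
(-1,1,0)&\{k,k-3,\frac{k-3}2;1,2,\frac{k-3}2\}&1&1\pm\sqrt{2k-2}&-1\\
(1,-1,0)&\{k,k-3,\frac{k+1}2;1,2,\frac{k+1}2\}&-1&\pm\sqrt{2k-1}&1\\
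(-1,-1,-2)&\{k,k-1,\frac{k-5}2;1,2,\frac{k-1}2\}&1&\pm\sqrt{2k-1}&1
\end{array}
\end{equation*}
For $s\geq1$ we have $\sum_jp_j(s)=0$, so
\begin{equation*}
\sqrt v\,z_s=\sum_j(t_j+1)p_j(s)=2p_2(s)+O(\sqrt k)=\theta_s^2-k+O(\sqrt k).
\end{equation*}
Thus $z_1=z_3=1$ and $z_2=-1$ in every row. Recall that $z_s/z_0=e^{i\tau(k-\theta_s)}$.

In the last two rows, $k$ and $r=\sqrt{2k-1}$ are coprime odd integers, so
$\gcd(k+r,k-r)=2$. Then $z_0=z_1=z_3$ gives $e^{2i\tau}=1$. As $k-\theta_2$ is even, we
get $z_2=z_0$, which is false.

In the first two rows, put $\epsilon=\theta_2$ and $r=\theta_1-\theta_2$. Then
$k-\epsilon=r^2/2$, so $r$ is even. We have $e^{i\tau r}=-1$ and $e^{i\tau r^2/2}=1$, so
$r=4m$ for some integer $m$. The array is now (\ref{Eqn_Array}), contrary to our assumption.
\qed

\section{Johnson Graphs and Odd Graphs}

Before turning to $Q$-polynomial graphs in general, we exclude three families by working
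modulo a prime. For $n\geq2\ell$, the Johnson graph $J(n,\ell)$ has
\begin{equation*}
\theta_s=\ell(n-\ell)-s(n+1-s),\qquad m_s=\binom ns-\binom n{s-1},
\end{equation*}
and its cosines are the Hahn polynomials
\begin{equation}\label{Eqn_Hahn}
u_j(s)=\sum_{l=0}^{\ell}\frac{(-j)_l(-s)_l(s-n-1)_l}{(-\ell)_l(\ell-n)_l\,l!},
\qquad\text{for $j,s=0,\ldots,\ell$,}
\end{equation}
where $(a)_l=a(a+1)\cdots(a+l-1)$. The {\sl Odd graph} is the distance-$\ell$ graph of
$J(2\ell+1,\ell)$. It has the same adjacency algebra, and its eigenvalue on $E_s$ is
$(-1)^s(\ell+1-s)$. The {\sl folded Johnson graph} is the antipodal quotient of
$J(2\ell,\ell)$. Its eigenvalues, multiplicities and cosines are those above with $s$ even,
and $u_{\ell-j}(s)=u_j(s)$ for these $s$. See Section~III.2 of \cite{BI} and Section~9.1
of \cite{BCN}.

\begin{theorem}\label{Thm_Johnson}
No Johnson graph, folded Johnson graph or Odd graph of sufficiently large diameter admits
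uniform mixing.
\end{theorem}
\proof
Suppose one of these graphs admits uniform mixing at time $\tau$. Let $\theta_s$, for
$s\in S$, be its eigenvalues, indexed as above. Put $z=e^{-i\tau}$ and
$F_j(z)=\sum_{s\in S}m_su_j(s)z^{\theta_s}$, with $u_j(s)$ as in (\ref{Eqn_Hahn}). Then
\begin{equation}\label{Eqn_FF}
F_j(z)F_j(z^{-1})=v,\qquad\text{for $j=0,\ldots,\ell$,}
\end{equation}
where $v$ is $\binom n\ell$ or $\frac12\binom n\ell$.

In $J(n,\ell)$ we have $p_j(\ell)=(-1)^j\binom\ell j$. Chan's necessary condition
$v\leq(\sum_j|p_j(s)|)^2$ from \cite{Chan} gives $\binom n\ell\leq4^\ell$. So $n\leq3\ell$
in all three families when $\ell$ is large. By the prime number theorem, there is a prime
$p$ with $n-\ell<p\leq n-8$. Put $r=n-p$, so that $8\leq r<\ell<p$. Let $\nu$ be a
real-valued valuation of $\rats(z)$ with $\nu(p)=1$. Then $\nu(v)=1$ and $\nu(u_j(s))\geq0$.

We first show that $\nu(z)=0$. Otherwise we may assume by symmetry that $\nu(z)<0$. The
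highest power in $F_j(z)$ is $z^{\theta_0}$, with coefficient one. So (\ref{Eqn_FF}) gives
$\nu(F_j(z^{-1}))=1-\theta_0\nu(z)$ for all $j$. But $vz^{-\theta_2}$ is an integer
combination of the $F_j(z^{-1})$, and it has the smaller valuation $1-\theta_2\nu(z)$.
This is impossible.

We now reduce modulo $p$. For $0\leq s\leq r+1$, write $s'=r+1-s$. If $s\in S$ then
$s'\in S$, because $r$ is odd in the folded case. Since $n\equiv r$, we have $m_s\equiv0$
for $s>r+1$. For $s\leq r+1$, we have
\begin{equation*}
m_s\equiv-m_{s'}\equiv\binom{r+1}s\frac{s'-s}{r+1}.
\end{equation*}
As $s-n-1\equiv-s'$, Equation~(\ref{Eqn_Hahn}) gives $u_j(s)\equiv u_j(s')$. It also shows
that, for $s<s'$, the reduction of $m_su_j(s)$ is a polynomial in $j$ of degree exactly $s$.
Let $S'=\{s\in S:2s\leq r\}$, and note that $0,2,4\in S'$. Modulo elements of valuation at
least one,
\begin{equation*}
F_j(z^{\pm1})\equiv\sum_{s\in S'}m_su_j(s)\left(z^{\pm\theta_s}-z^{\pm\theta_{s'}}\right).
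\end{equation*}

For $s\in S'$, let $\zeta_s=z^{\theta_s-\theta_{s'}}$ and $\nu_s=\nu(\zeta_s-1)$. Let
$\mu=\min\nu_s$. Equation~(\ref{Eqn_FF}) forces $\mu<1$. Choose $\lambda$ with
$\nu(\lambda)=\mu$, and let $l$ be the largest $s\in S'$ with $\nu_s=\mu$. In the residue
field, both $F_j(z)/\lambda$ and $F_j(z^{-1})/\lambda$ are polynomials in $j$ of degree
exactly $l$. Their product has degree $2l\leq r<\ell$. By (\ref{Eqn_FF}), it takes the same
value at the distinct points $0,\ldots,\ell$. Hence $l=0$, and so $\nu_2$ and $\nu_4$
both exceed $\nu_0$.

For even $s\in S'$, the exponent $\theta_s-\theta_{s'}$ is $p$ in the Odd graph and
$(r+1-2s)p$ in the other two graphs. In each case $\zeta_0=\zeta_2^2/\zeta_4$. This gives
$\nu_0\geq\min\{\nu_2,\nu_4\}$, a contradiction.
\qed

\section{$Q$-Polynomial Graphs}

The graph $X$ is {\sl $Q$-polynomial} if its eigenvalues can be ordered so that, for each
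$s$, the cosine $u_j(s)$ is a polynomial of degree $s$ in $\omega_j=u_j(1)$. We fix such an
ordering. The numbers $\omega_0,\ldots,\omega_d$ are then distinct. We use the following
known results.
\begin{enumerate}[(Q1)]
\item
There is a scalar $\beta=q+q^{-1}$ such that both $(\theta_j)$ and $(\omega_j)$ satisfy the
recurrence $x_{j-2}-x_{j+1}=(\beta+1)(x_{j-1}-x_j)$ \cite{Leonard,TV}. If $\beta\neq\pm2$,
each sequence is a linear combination of $1$, $q^j$ and $q^{-j}$.
\item
Define $\omega_{-1}$ and $\omega_{d+1}$ by this recurrence. There is a polynomial $P$ of
degree at most two such that
$a_j(\omega_{j-1}-\omega_j)(\omega_{j+1}-\omega_j)=P(\omega_j)$ for $j=0,\ldots,d$
\cite[Section~5]{TV}.
\item
If $d\geq34$, then the $\theta_s$ are integers \cite[Theorem~III.7.11]{BI}.
\item
If $\beta=\pm2$ and $d\geq14$, then $X$ is a Hamming graph, a Doob graph, a halved cube, a
folded cube, a folded halved cube, a Johnson graph, a folded Johnson graph or an Odd graph.
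This combines work of Terwilliger, Egawa, Neumaier, Metsch and others; see Section~5.5 of
\cite{DKT}.
\end{enumerate}

We want to show that a complex Hadamard matrix forces $\beta=\pm2$ when $d$ is large.
Until the end of the proof of Theorem~\ref{Thm_Beta}, we consider a sequence of
$Q$-polynomial graphs with $d\to\infty$ and $\beta\neq\pm2$, each with a complex Hadamard
matrix in its adjacency algebra.

\begin{lemma}\label{Lem_q}
We have $d=O(\log k)$. For each fixed $j\geq1$, both $\log|q|$ and $\log|q^j-1|$ are
$o(\log k)$.
\end{lemma}
\proof
The differences $\Delta_s=\theta_s-\theta_{s+1}$ are non-zero integers of absolute value at
most $2k$, and $\Delta_{s-1}+\Delta_{s+1}=\beta\Delta_s$. So $\beta$ is rational; let $b$
be its denominator. With $l=\lfloor(d-1)/2\rfloor$, iterating the recurrence gives
\begin{equation*}
\beta^l\Delta_l=\sum_{s=0}^l\binom ls\Delta_{2s}.
\end{equation*}
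Hence $b^l\leq2k$ and $|\beta/2|^l\leq2k$. If $\beta\in\{0,\pm1\}$ then $(\theta_s)$ has
period at most six, which is impossible. So $b\geq2$ or $|\beta|\geq3$. It follows that
$d=O(\log k)$ and that $q$ is not a root of unity. The same two bounds show that $\log b$
and $\log|q|$ are $o(\log k)$. Finally, $(q^j-1)^2/q^j=q^j+q^{-j}-2$ is a non-zero rational
number whose denominator divides $b^j$, so it has absolute value at least $b^{-j}$.
\qed

We call a quantity {\sl negligible} if it is $O(k^{-\eta})$ for some fixed $\eta>0$. In
this section, $h$ denotes the largest index at which $w_j$ is maximal. Then
$h\geq\lfloor d/2\rfloor$ and $w_h\geq1/(d+1)$. Proposition~\ref{Prop_Nec}~(d) gives
$a_h\leq k/2+o(k)$, so $\max\{b_h,c_h\}\geq k/5$. By the maximality of $w_h$, we have
$b_{h-1}\geq c_h$, and $c_{h+1}\geq b_h$ if $h<d$. Therefore, with $h'=\min\{h+1,d\}$,
\begin{equation}\label{Eqn_Fifth}
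c_{h'}\geq k/5\qquad\text{and}\qquad b_j\geq k/5\quad\text{for $j<h$.}
\end{equation}

\begin{lemma}\label{Lem_Wide}
For each fixed $l\geq0$, we have $w_{h-l}\geq k^{-o(1)}$.
\end{lemma}
\proof
Since $w_{j-1}\geq w_jc_j/k$, it suffices to show that $c_{h-l}/k$ is not negligible along
any subsequence. Suppose that it is.

Replacing $q$ by $q^{-1}$ if necessary, we can write $\omega_j=\alpha+\lambda f(x_j)$, where
$\lambda\neq0$,
\begin{equation*}
x_j=q^{j-h},\qquad f(x)=x+\rho/x\qquad\text{and}\qquad|\rho|\leq1 .
\end{equation*}
Eliminating $b_j=k-a_j-c_j$ from Equation~(\ref{Eqn_Rec}) and using (Q2), we get
\begin{equation}\label{Eqn_cj}
c_j(\omega_{j-1}-\omega_{j+1})(\omega_{j-1}-\omega_j)
=(\theta_1\omega_j-k\omega_{j+1})(\omega_{j-1}-\omega_j)+P(\omega_j).
\end{equation}
After division by $k\lambda^2$, this has the form
\begin{equation*}
\frac{c_j}kD(x_j)=N(x_j),\qquad\text{for $j=0,\ldots,d$,}
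\end{equation*}
where $N(x)$ is a linear combination of $x^{-2},\ldots,x^2$, and
\begin{equation*}
D(x)=(q^{-1}-q)(q^{-1}-1)(x-\rho/x)(x-q\rho/x).
\end{equation*}
Equation~(\ref{Eqn_cj}) also holds with $b_j$ in place of $c_j$ and with $\omega_{j-1}$ and
$\omega_{j+1}$ interchanged. If $\rho\neq0$, the substitution $x\mapsto\rho/x$ fixes $f(x)$
and interchanges $f(qx)$ and $f(x/q)$. In that case we therefore also have
\begin{equation*}
\frac{b_j}kD(\rho/x_j)=N(\rho/x_j).
\end{equation*}

By monotonicity, $c_j/k$ is negligible for the five indices $j=h-l-4,\ldots,h-l$. Hence so
is $N(x_j)$. By Lagrange interpolation and Lemma~\ref{Lem_q}, all five coefficients of $N$
are negligible.

If $\rho$ is negligible along a subsequence, then $|D(x_{h'})|\geq k^{-o(1)}$. So
$c_{h'}/k$ is negligible, contrary to (\ref{Eqn_Fifth}). Otherwise $|\rho|\geq k^{-o(1)}$,
and $N(\rho/x_j)$ is negligible for $j=h-1$ and $j=h-2$. For these $j$,
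\begin{equation*}
|D(\rho/x_j)|\geq k^{-o(1)}\,|\rho-x_j^2|\,|\rho-qx_j^2| .
\end{equation*}
The four numbers $q^{-1},\ldots,q^{-4}$ are at distance at least $k^{-o(1)}$ from each
other, so the right-hand side is at least $k^{-o(1)}$ for one of the two indices. Then
$b_j/k$ is negligible, again contrary to (\ref{Eqn_Fifth}).
\qed

\begin{theorem}\label{Thm_Beta}
Let $X$ be a $Q$-polynomial distance regular graph of sufficiently large diameter and
valency at least three. If its adjacency algebra contains a complex Hadamard matrix, then
$\beta=\pm2$.
\end{theorem}
\proof
Otherwise there is a sequence as above, and we may take $|q|\geq1$.

Suppose first that $|q|\to1$. Then $|q|^d=k^{o(1)}$, because $d=O(\log k)$. As the
$\omega_j$ are distinct, $\theta_1\neq\pm k$. So (\ref{Eqn_Cos}) and (\ref{Eqn_Godsil}) give
$w_j\omega_j^2\leq k^{-1/2}$. By Lemma~\ref{Lem_Wide}, the numbers
$\omega_h,\omega_{h-1},\omega_{h-2}$ are negligible. By interpolation and
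Lemma~\ref{Lem_q}, so are the coefficients of $1$, $q^{j-h}$ and $q^{h-j}$ in $\omega_j$.
This makes $\omega_0=1$ negligible, which is absurd.

We may therefore assume that $|q|\geq1+\eta$ for a fixed $\eta>0$. Then $q$ is real. Write
\begin{equation}\label{Eqn_Geo}
\theta_s=\alpha+\lambda q^{-s}+\mu q^{s-d}.
\end{equation}
Taking $s=0,\lfloor d/2\rfloor,d$ shows that $\alpha$, $\lambda$ and $\mu$ are $O(k)$. Hence
\begin{equation*}
\sum_j(a_j-\alpha)^2+2\sum_jb_{j-1}c_j=\operatorname{tr}\left((T-\alpha I)^2\right)
=\sum_s(\theta_s-\alpha)^2=O(k^2).
\end{equation*}
By (\ref{Eqn_Fifth}), there is a constant $C$ such that
\begin{equation}\label{Eqn_Sum}
\sum_{j=1}^h\left[\left(\frac{a_j-\alpha}k\right)^2+\frac{c_j}k\right]\leq C.
\end{equation}
Fix $l\geq1$. One of the last $l$ terms of this sum is at most $C/l$. For its index $j$,
Lemma~\ref{Lem_Wide} and Proposition~\ref{Prop_Nec}~(d) show that $a_j$ and $b_j$ are at
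most $k/2+o(k)$. So $|a_j/k-1/2|\leq C/l+o(1)$, and
\begin{equation*}
|\alpha/k-1/2|\leq\sqrt{C/l}+C/l+o(1).
\end{equation*}
As $l$ is arbitrary, $\alpha/k\to1/2$.

Inequality~(\ref{Eqn_Sum}) also gives $c_2\leq Ck/(h-1)=o(k)$. So $a_1=o(k)$ by
Lemma~\ref{Lem_Clique}. Thus $Te_0$, $Te_1$ and $T\psi$ all have norm $o(k)$. Since
$w_0\leq w_1\leq1/h$, the Gram matrix of $e_0,e_1,\psi$ tends to the identity. By the
min-max principle applied to $T^2$, at least three of the $\theta_s$ are $o(k)$.

For each of these three, Equation~(\ref{Eqn_Geo}) shows that $s$ or $d-s$ is bounded.
Suppose two of the indices, $s<s'$, are bounded. Then $\lambda q^{-s}$ and $\lambda q^{-s'}$
are both $-k/2+o(k)$, contrary to $|q|\geq1+\eta$. The same argument applies to $\mu$ if
$d-s$ and $d-s'$ are bounded.
\qed

This gives our second main result.

\begin{theorem}\label{Thm_Class}
There is a constant $d_0$ such that a $Q$-polynomial distance regular graph of diameter
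$d\geq d_0$ and valency at least three admits uniform mixing if and only if it is one of
the following:
\begin{enumerate}[(a)]
\item the Hamming graph $H(d,2)$, $H(d,3)$ or $H(d,4)$, or a Doob graph;
\item the halved $(2d+1)$-cube;
\item the folded $(2d+1)$-cube;
\item the folded halved $4d$-cube.
\end{enumerate}
\end{theorem}
\proof
By Theorem~\ref{Thm_Beta}, a graph of this kind that admits uniform mixing is among those
listed in (Q4). Theorem~\ref{Thm_Johnson} excludes the last three families there. The
remaining families are settled in \cite{BKMT} and \cite{Chan}. Namely, $H(d,q)$ admits
uniform mixing exactly when $q\leq4$, and every Doob graph admits it. The halved and the
folded $n$-cube admit it exactly when $n$ is odd, and the folded halved $2m$-cube admits it
exactly when $m$ is even.
\qed

\begin{corollary}
All but finitely many $Q$-polynomial distance regular graphs of diameter at least four and
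valency at least three that admit uniform mixing belong to the families (a)--(d).
\end{corollary}
\proof
Apply Theorem~\ref{Thm_Class} for $d\geq d_0$, and Theorem~\ref{Thm_Fixed} for
$4\leq d<d_0$.
\qed

\end{document}
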